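\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[A normal form for fibrations by affine lines]{A normal form for fibrations by affine lines on complements of ample rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be an ample smooth rational curve of self-intersection $d$ on a smooth projective surface $X$ over an algebraically closed field of characteristic zero. By a theorem of Dubouloz, $X\setminus B$ has at most seven equivalence classes of $\A^1$-fibrations over the affine line if $d\le 6$, and infinitely many if $d\ge 7$. We give a short proof. For $X\ne\PP^2$, each of these fibrations is a function $p(w)+w^dv$ on a surface glued from two affine planes, and the theorem is read off from a normal form for the polynomial $p$. The same coordinates yield the Danilov-Gizatullin isomorphism theorem and Dubouloz's theorem on $\A^1$-fibrations over the projective line.
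\end{abstract}

\maketitle

\section*{Introduction}

Up to automorphisms, the affine plane has only one fibration by affine lines. This uniqueness often fails for the affine surfaces completable by chains of rational curves, whose theory goes back to Gizatullin and Danilov \cite{Giz70,DG75,DG77}. Their $\A^1$-fibrations have become a basic tool for describing their automorphism groups, see \cite{BD11,FKZ11,DL15,KPZ17}.

We are concerned with the case where the chain is a single ample curve $B\cong\PP^1$ on a smooth projective surface $X$, over an algebraically closed field $k$ of characteristic zero. Then $B$ is a line or a conic in $\PP^2$, or a section of a Hirzebruch surface $\FF_n$. Dubouloz \cite{Dub22} proved two theorems about the $\A^1$-fibrations of $X\setminus B$, considered up to automorphisms of the source and of the target. The first one deals with fibrations over $\PP^1$.

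\begin{thm}\label{thm:complete}
Let $B$ be an ample section of $\FF_n$ and let $m\ge 3$. The $\A^1$-fibrations $\FF_n\setminus B\to\PP^1$ whose only degenerate fiber is irreducible of multiplicity $m$ fall into infinitely many equivalence classes.
\end{thm}

This is \cite[Theorem 1]{Dub22}, where $m\ge4$ is assumed. We use the same fibrations as that paper. For $B^2=2$, their fibers are the curves of Blanc and van Santen \cite[Section 2]{BvS19}, whose result already covers $m=3$.

Our main purpose is to simplify the proof of the second theorem, \cite[Theorem 2]{Dub22}.

\begin{thm}\label{thm:main}
Let $B$ be an ample smooth rational curve on a smooth projective surface $X$, and let $\mathcal A$ be the set of equivalence classes of $\A^1$-fibrations $X\setminus B\to\A^1$.

a) If $B^2\le 6$, then $\mathcal A$ has at most seven elements.

b) If $B^2\ge 7$, then $\mathcal A$ is infinite and has the cardinality of $k$.
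\end{thm}

Over $\mathbb C$, these fibrations were first classified by Flenner, Kaliman and Zaidenberg \cite[Section 6.3]{FKZ11}, as an application of a general theory of completions by chains of rational curves. The more direct proof in \cite{Dub22} relies on the Danilov-Gizatullin isomorphism theorem and on structure theorems for such chains. It then sorts the fibrations by the largest multiplicity $e$ in the degenerate fiber. The cases $e=1$ and $e=B^2-1$ have separate proofs. The case $e=2$ passes through a double cover and results on Danielewski surfaces \cite{Fie94,DP09}. The three cases left for $B^2\le6$ need projective models from \cite{DL15} and a study of trisections.

We treat all values of $B^2$ and $e$ by a single computation, which gives the following statement.

\begin{thm}\label{thm:normal}
Let $B$ be an ample section of $\FF_n$ and put $d=B^2$. The equivalence classes of $\A^1$-fibrations $\FF_n\setminus B\to\A^1$ correspond bijectively to the polynomials
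\begin{equation}\label{eq:normal}
p(w)=w^e+\sum_{\substack{e<i<d\\ i\not\equiv 1 \bmod e}}a_iw^i,\qquad 1\le e<d,\quad a_i\in k,\tag{$*$}
\end{equation}
taken up to the rescalings $a_i\mapsto\mu^{i-e}a_i$, $\mu\in k^*$.
\end{thm}

The fibration attached to $p$ is the function $p(w)+w^dv$ on a union of two affine planes. The seven classes in Theorem \ref{thm:main} are $w$, $w^2$, $w^3$, $w^4$, $w^5$, $w^2+w^4$ and $w^3+w^5$. For $d\ge7$, the polynomials $w^2+w^4+aw^6$ form an infinite family. Only textbook surface theory is used. In particular, the Danilov-Gizatullin theorem is obtained along the way (Corollary \ref{cor:DG}).

Several ingredients come from earlier work. The description of $\FF_n\setminus B$ as an $\A^1$-bundle over $\PP^1$ is in \cite[Remark 4.8.6]{DG77} and is exploited in \cite{DF14,Dub15}. The substitutions that normalize $p$ are the elementary shifts of \cite{FKZ09}. There, and in \cite{BD11}, triangular automorphisms act on centers of blow-ups, and in \cite{KPZ17} they act on Puiseux arcs. Proposition \ref{prop:special} appears in \cite[Section 3.1]{Dub22}. We prove it by a descent on the number of base points, adapted from Lamy's proof of Jung's theorem \cite{Lam02} and its extensions \cite{BD11,DL15}. The simplification comes from using the given fibration as a fiber coordinate of the $\A^1$-bundle. The transition function of the bundle then encodes the fibration, and equivalence becomes a congruence modulo $w^d$.

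Section \ref{sec:prelim} introduces the coordinates. Section \ref{sec:complete} proves Theorem \ref{thm:complete}. Section \ref{sec:affine}, which does not depend on Section \ref{sec:complete}, proves Theorems \ref{thm:normal} and \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and special functions}

By an \emph{$\A^1$-fibration} we mean a surjection $f$ from a smooth surface $S$ to a smooth curve, with generic fiber an affine line. A closed fiber is \emph{degenerate} if it is not isomorphic to $\A^1$ as a scheme. An \emph{equivalence} from $(S,f)$ to $(S',f')$ is an isomorphism $\Psi:S\to S'$ such that $f'\circ\Psi=\psi\circ f$ for some isomorphism $\psi$ of the bases. A \emph{completion} of $S$ is a smooth projective surface containing $S$ as an open subset.

A \emph{pair of degree $d$} is a smooth projective surface $X$ together with an ample curve $B\cong\PP^1$ such that $B^2=d$. The surface $S=X\setminus B$ is then affine. The list of pairs is classical.

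\begin{lem}[{\cite[Proposition 1]{Giz70}}]\label{lem:pairs}
In a pair $(X,B)$, either $X=\PP^2$ and $B$ is a line or a conic, or $B$ is a section of a $\PP^1$-bundle $X=\FF_n\to\PP^1$.
\end{lem}

\begin{proof}
We have $(K_X+B)\cdot B=-2$. By the cone theorem and the list of extremal rays of surfaces \cite[Theorems 1.24 and 1.28]{KM98}, the divisor $K_X+B$ is negative on a curve $R$ which is a $(-1)$-curve, a fiber of a $\PP^1$-bundle structure on $X$, or a line in $X=\PP^2$. The inequalities $0<B\cdot R<-K_X\cdot R$ exclude the first case. They give $B\cdot R=1$ in the second case and $B\cdot R\le2$ in the third.
\end{proof}

The group $\operatorname{Pic}(S)=\operatorname{Pic}(X)/\mathbb ZB$ is finite for $X=\PP^2$ and infinite for $X=\FF_n$. So $S$ determines which of the two cases occurs.

We view $H^0(X,\OO_X(B))$ as the space of regular functions on $S$ with at most a simple pole along $B$. Such a function $f$ is \emph{special at $q\in B$} if it induces a nonzero section of $\OO_X(B)|_B\cong\OO_{\PP^1}(d)$ with divisor $dq$. Equivalently, $f$ has a simple pole along $B$ and $q$ is the only indeterminacy point of $f:X\dashrightarrow\PP^1$. Since $X$ is rational, $H^1(X,\OO_X)$ vanishes and the sequence
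\[
0\to k\to H^0(X,\OO_X(B))\to H^0(\PP^1,\OO_{\PP^1}(d))\to0
\]
is exact. Hence \emph{at every $q\in B$ there is a special function, and it is unique up to $f\mapsto af+b$ with $a\in k^*$, $b\in k$.}

\subsection{Models glued from two affine planes}

Let $\mathcal P_d$ be the set of nonzero polynomials $p\in wk[w]$ of degree less than $d$. The \emph{order} of $p$ is its order of vanishing at $0$. For $p\in\mathcal P_d$, let $S_p$ be the surface obtained by gluing $U=\Spec k[x,u]$ and $V=\Spec k[v,w]$ along $\{u\ne0\}$ and $\{w\neq0\}$ by
\begin{equation}\label{eq:glue}
u=1/w,\qquad x=p(w)+w^dv.
\end{equation}
Put $F=S_p\setminus U=\{w=0\}$, and let $e$ be the order of $p$. The function $x$ is regular on $S_p$. Since $e<d$, the function $xu^e=x/w^e$ restricts to a nonzero constant on $F$. Therefore $x:S_p\to\A^1$ is an $\A^1$-fibration whose only degenerate fiber is $x^{-1}(0)$. This fiber is the disjoint union of the reduced line $\{x=0\}\subset U$ and of the line $F$ with multiplicity $e$.

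\begin{lem}\label{lem:models}
a) For every $p\in\mathcal P_d$, there is a pair $(\FF_n,B)$ of degree $d$ with $S_p\cong\FF_n\setminus B$.

b) If $f$ is a special function on a pair $(\FF_n,B)$ of degree $d$, then $(\FF_n\setminus B,f)$ is equivalent to $(S_p,x)$ for some $p\in\mathcal P_d$.
\end{lem}

\begin{proof}
a) Allowing $x$ and $v$ to take the value $\infty$ in \eqref{eq:glue} exhibits $S_p$ as the complement of a section $B$ in a $\PP^1$-bundle over $\PP^1$. The function $x$ has a simple pole along $B$. The section of $\OO(B)|_B$ that it induces vanishes only at $w=0$, with order $d$, so $B^2=d$. The fibers of $x$ are affine, so $S_p$ contains no complete curve, and $B$ is ample by the Nakai-Moishezon criterion.

b) Let $f$ be special at $q$, and choose a coordinate $w=1/u$ on the base of the ruling which vanishes at the image of $q$. Trivialize the ruling over the $u$-line and over the $w$-line so that $B$ is the section at infinity. In each chart, $f$ has degree one in the fiber coordinate, and its leading coefficient is an equation of the divisor $dq$ on $B$.

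Over the $u$-line this coefficient is a nonzero constant, so $f$ is itself a fiber coordinate. Over the $w$-line we have $f=cw^dv+b(w)$ with $c\in k^*$ and $b\in k[w]$. Absorbing $c$ and the terms of $b$ of degree at least $d$ into the fiber coordinate $v$, we obtain \eqref{eq:glue} for $x=f-b(0)$ and some $p\in wk[w]$ of degree less than $d$. If $p$ were zero, the lines $\{x=0\}\subset U$ and $\{v=0\}\subset V$ would glue to a complete curve in the affine surface $\FF_n\setminus B$.
\end{proof}

\section{$\A^1$-fibrations of complete type}\label{sec:complete}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
By Lemma \ref{lem:models} b), we may work on a surface $S_p$. Let $e$ be the order of $p$. For $a\in k$, put
\[
g_a=x+u^m+au.
\]
Then $k[x,u]=k[g_a,u]$ and $1/g_a=w^m/(1+aw^{m-1}+w^mx)$. So $g_a:S_p\to\PP^1$ is an $\A^1$-fibration whose only degenerate fiber is $mF$, over $\infty$.

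An equivalence $\Psi$ from $g_a$ to $g_b$ preserves $F$, and hence $U$. Consequently
\[
\Psi^*g_b=\lambda g_a+\nu,\qquad\Psi^*u=\mu u+r(g_a)
\]
for some $\lambda,\mu\in k^*$, $\nu\in k$ and some polynomial $r$. Along $F$, the function $\Psi^*u$ has a simple pole while $g_a$ has a pole of order $m>1$. So $r$ is a constant $c$, and
\[
\Psi^*x-\lambda x=\lambda(u^m+au)+\nu-(\mu u+c)^m-b(\mu u+c).
\]
The left side vanishes on $F$ and the right side is a polynomial in $u=1/w$, so both are zero. As $m\ge3$, the coefficients of $u^m$, $u^{m-1}$ and $u$ give $\lambda=\mu^m$, $c=0$ and $b=\mu^{m-1}a$. Now $\Psi^*(xu^e)=\mu^{m+e}xu^e$, and restricting to $F$ gives $\mu^{m+e}=1$. Thus each equivalence class contains only finitely many of the $g_a$.
\end{proof}

\section{$\A^1$-fibrations of affine type}\label{sec:affine}

\subsection{Reduction to special functions}

In \cite{Dub22}, the next proposition is deduced from the structure theorems on boundary chains of \cite{DG75,Dub04}. We prove it directly.

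\begin{prop}\label{prop:special}
Let $S$ be the complement of the curve in a pair of degree $d$, and let $f:S\to\A^1$ be an $\A^1$-fibration. Then $f$ is special on some pair $(X,B)$ of degree $d$ with $X\setminus B=S$.
\end{prop}

\begin{proof}
For a completion $Z$ of $S$, let $Y\to Z$ be the minimal resolution of $f:Z\dashrightarrow\PP^1$, and let $\beta(Z)$ be its number of blow-ups. A tilde denotes proper transforms in $Y$. We write $\Gamma$ for the closure of a general fiber of $f$, in whichever completion is being considered. For every $Z$:
\begin{enumerate}
\item[(i)] $f$ has at most one indeterminacy point on $Z$;
\item[(ii)] $f$ has a pole along some component $D$ of $Z\setminus S$ with $\tilde D^2\in\{-1,0\}$.
\end{enumerate}
Indeed, on $Y$ the curve $\Gamma\cong\PP^1$ has only one point outside $S$, so only one component of $Y\setminus S$ dominates $\PP^1$. Such a component lies over each indeterminacy point, which proves (i). Since $K_Y\cdot\Gamma=-2$, the divisor $K_Y$ is negative on some component of the fiber over $\infty$. By adjunction, this component has self-intersection $-1$ or $0$. It is disjoint from $S$, and by the minimality of $Y$ it is not exceptional over $Z$. This proves (ii).

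Among the pairs $(X,B)$ of degree $d$ with $X\setminus B=S$, choose one with $\beta(X)$ minimal, and apply (ii) to it. If $\tilde B^2=0$, then $\tilde B$ supports the whole fiber over $\infty$, with multiplicity one because $K_Y\cdot\tilde B=-2$. So $f$ has a simple pole along $B$, and it is special by (i). We now assume that $\tilde B^2=-1$ and contradict the choice of $X$.

Say that a completion $Z$ has \emph{type $s$}, where $s\ge1$, if $Z\setminus S$ is a normal crossing chain of smooth rational curves $L,M,E_1,\dots,E_{d-1}$ with self-intersections $0,-s,-2,\dots,-2$, and $\Gamma\cdot L>0$. Since $\tilde B^2=-1$, the resolution begins with $d+1$ blow-ups at successive infinitely near points of $B$. The first $d$ of them produce a completion $Z_0$ of type $1$, in which $L$ is the proper transform of $B$ and the indeterminacy point is $L\cap M$. For this completion, $\tilde M^2\le-2$ and $\beta(Z_0)=\beta(X)-d$.

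\smallskip
\emph{Claim. If $Z$ has type $s\ge1$ and $\tilde M^2\le-2$, then some completion $Z'$ of type $s'\ge1$ satisfies $\beta(Z')<\beta(Z)$.}
\smallskip

The component $D$ in (ii) can only be $L$. Since $f$ has a pole along $L$ and $\Gamma$ meets $L$, there is an indeterminacy point $z\in L$. Hence $\tilde L^2=-1$. Let $Z'$ be obtained by blowing up $z$ and contracting the proper transform of $L$, and let $L'\subset Z'$ be the image of the exceptional curve. Contracting the $(-1)$-curve $\tilde L$ in $Y$ gives a resolution of $f$ on $Z'$, so $\beta(Z')<\beta(Z)$. The curves $L$ and $L'$ have the same total transform on the blow-up of $z$, so $L'^2=0$ and $\Gamma\cdot L'=\Gamma\cdot L>0$. If $z\in M$, then $Z'$ has type $s+1$. If $z\notin M$, then $s=-\tilde M^2\ge2$ by (i), and $Z'$ has type $s-1$. This proves the claim.

Starting from $Z_0$, apply the claim as long as possible. After at least one step, we stop at a completion $Z$ with $\tilde M^2\ge-1$, which must have type $1$. Contract $M,E_1,\dots,E_{d-1}$ in this order. We get a completion $X'$ whose boundary $B'$ is a smooth rational curve with $B'^2=d$. As $S$ contains no complete curve, $B'$ is ample. But
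\[
\beta(X')\le\beta(Z)+d<\beta(Z_0)+d=\beta(X),
\]
contrary to the choice of $X$.
\end{proof}

\subsection{Normal forms}

It remains to decide when two of the fibrations $(S_p,x)$ are equivalent. Below, $p'$ denotes a second polynomial and never a derivative.

\begin{lem}\label{lem:criterion}
Let $p,p'\in\mathcal P_d$, let $\lambda,\mu\in k^*$ and let $r\in k[x]$. The automorphism
\begin{equation}\label{eq:Phi}
\Phi(x,u)=(\lambda x,\ \mu u+r(x))
\end{equation}
of $U$ extends to an isomorphism $S_p\to S_{p'}$ if and only if
\begin{equation}\label{eq:cong}
\lambda p(w)\equiv p'(\omega)\pmod{w^d},\qquad\text{where }\ \omega=\frac{w}{\mu+w\,r(p(w))}.
\end{equation}
\end{lem}

\begin{proof}
We compute in the ring of rational functions on $S_p$ which are regular at every point of $F$. The function $\Phi^*w=w/(\mu+w\,r(x))$ is $w$ times a unit. It is congruent to $\omega$ modulo $w^{d+1}$, because $x\equiv p(w)$ modulo $w^d$. By \eqref{eq:glue},
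\[
(\Phi^*w)^d\,\Phi^*v=\lambda x-p'(\Phi^*w)\equiv\lambda p(w)-p'(\omega)+\lambda w^dv\pmod{w^{d+1}}.
\]
So $\Phi^*v$ is regular along $F$ exactly when \eqref{eq:cong} holds. This proves necessity, since an isomorphism extending $\Phi$ sends $F$ to $F$.

Conversely, if \eqref{eq:cong} holds, then $\Phi$ extends to a morphism which maps $F$ to $F$ by $v\mapsto\lambda\mu^dv+\mathrm{const}$. This morphism is birational and bijective, hence an isomorphism by Zariski's main theorem.
\end{proof}

The substitution $w\mapsto\omega$ is an automorphism of $k[w]/(w^d)$. So for given $p$ and $\Phi$, exactly one $p'\in\mathcal P_d$ satisfies \eqref{eq:cong}, and it has the same order as $p$. We call a polynomial \emph{normalized} if it has the form \eqref{eq:normal}. The only normalized polynomial of order $1$ is $w$.

\begin{prop}\label{prop:normal}
a) Every $(S_p,x)$ is equivalent to some $(S_{p'},x)$ with $p'$ normalized and of the same order as $p$.

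b) Two normalized polynomials define equivalent fibrations if and only if they have the same order $e$ and differ by a rescaling $a_i\mapsto\mu^{i-e}a_i$.
\end{prop}

\begin{proof}
Let $e$ be the order of $p$. For $r=0$, condition \eqref{eq:cong} reads $p'(w)=\lambda p(\mu w)$. We may therefore assume that the lowest term of $p$ is $w^e$. The choice $\lambda=\mu^{-e}$ then realizes the rescalings.

Next let $\lambda=\mu=1$, and let $r\ne0$ have lowest term $cx^j$. Put $N=(j+1)e+1$. Then $\omega=w(1-cw^{je+1}+\cdots)$ and $p'$ has lowest term $w^e$, so that $p'(\omega)=p'(w)-ec\,w^N+\cdots$, where the dots stand for terms of higher order. Thus \eqref{eq:cong} gives
\begin{equation}\label{eq:shift}
p'\equiv p+ec\,w^N\pmod{w^{N+1}}\quad\text{if }N<d,\qquad\qquad p'=p\quad\text{if }N\ge d.
\end{equation}
Since $e\ne0$ in $k$, we can use \eqref{eq:shift} with $j=0,1,2,\dots$ to remove the terms $w^{e+1},w^{2e+1},w^{3e+1},\dots$ one after the other. This proves a).

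Suppose now that $p$ and $p'$ are normalized and that $\Psi:(S_p,x)\to(S_{p'},x)$ is an equivalence. It matches the degenerate fibers, so $\Psi^*x=\lambda x$ for some $\lambda\in k^*$, and $p$ and $p'$ have the same order $e$. If $e=1$, then $p=p'=w$. If $e\ge2$, then $\Psi$ matches the multiple components $F$. It therefore restricts to an automorphism of $U$, which has the form \eqref{eq:Phi} because $\Psi^*u$ generates $k[x][u]$ over $k[x]$.

The lowest terms in \eqref{eq:cong} give $\lambda=\mu^{-e}$. After composing with a rescaling, we may assume that $\lambda=\mu=1$. If $p\ne p'$, then $r\ne0$, and \eqref{eq:shift} shows that $p$ and $p'$ have different coefficients of $w^N$. This is impossible, as both coefficients are zero.
\end{proof}

The case of order $1$ implies the Danilov-Gizatullin theorem \cite[Theorem 5.8.1]{DG77}. As in \cite{DG77,FKZ09,DF14}, the point is to find a fibration with reduced fibers.

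\begin{cor}\label{cor:DG}
The surfaces $S_p$, $p\in\mathcal P_d$, are all isomorphic.
\end{cor}

\begin{proof}
Write $p=\sum_{i=1}^{d-1}a_iw^i$. By Lemma \ref{lem:criterion}, the translation $(x,u)\mapsto(x,u+c)$ replaces $p$ by the truncation of $p(w/(1-cw))$. The coefficient of $w^{d-1}$ in this series is
\[
\sum_{i=1}^{d-1}\binom{d-2}{i-1}a_i\,c^{\,d-1-i},
\]
which is nonzero for general $c\in k$. So we may assume that $\deg p=d-1$. Now \eqref{eq:glue} can be rewritten as $v=-u^dp(1/u)+u^dx$. Exchanging the two charts thus identifies $S_p$ with $S_{p^*}$, where $p^*(w)=-w^dp(1/w)$ has order $1$. By Proposition \ref{prop:normal} a), $S_{p^*}$ is isomorphic to the surface attached to the polynomial $w$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:normal} and \ref{thm:main}}

Let $(X,B)$ be a pair of degree $d$ and let $S=X\setminus B$.

Suppose first that $X=\PP^2$, so that $d=1$ or $d=4$. By Proposition \ref{prop:special} and the observation after Lemma \ref{lem:pairs}, every $\A^1$-fibration $S\to\A^1$ is special at a point $q$ of a pair $(\PP^2,B')$ of degree $d$. The group $\mathrm{PGL}_3(k)$ is transitive on pointed lines and on pointed smooth conics, and $(B',q)$ determines the special function up to an affine transformation. So there is at most one equivalence class.

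Suppose now that $X=\FF_n$. By Proposition \ref{prop:special}, the same observation and Lemma \ref{lem:models} b), every $\A^1$-fibration $S\to\A^1$ is equivalent to some $(S_p,x)$ with $p\in\mathcal P_d$. Conversely, since special functions exist, $S$ is isomorphic to one of the $S_p$. By Corollary \ref{cor:DG} it is isomorphic to all of them, so every $(S_p,x)$ occurs on $S$. Theorem \ref{thm:normal} now follows from Proposition \ref{prop:normal}.

To obtain Theorem \ref{thm:main}, we count. For $d\le6$, the sum in \eqref{eq:normal} can contain a term only for $(e,i)=(2,4)$ or $(3,5)$, and a nonzero coefficient can be rescaled to $1$. The classes are therefore represented by the polynomials of degree less than $d$ in the following table. This proves a).

\begin{center}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$d$ & $2$ & $3$ & $4$ & $5$ & $6$\\
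\hline
normal forms of degree $d-1$ & $w$ & $w^2$ & $w^3$ & $w^4,\ w^2+w^4$ & $w^5,\ w^3+w^5$\\
\hline
total number of classes & $1$ & $2$ & $3$ & $5$ & $7$\\
\hline
\end{tabular}
\medskip
\end{center}

For $d\ge7$, the polynomials $w^2+w^4+aw^6$, $a\in k$, are normalized. A rescaling between two of them has $\mu^2=1$, so it fixes $a$. They are thus pairwise inequivalent. Since $\mathcal P_d$ itself has the cardinality of $k$, this proves b). \qed

\begin{rem}
By Theorem \ref{thm:normal}, the classes of multiplicity $e$ other than that of $w^e$ are the points of a weighted projective space, which is empty if the sum in \eqref{eq:normal} is empty. For $e=2$ and $d\ge5$, its dimension is $\lfloor(d-5)/2\rfloor$. This is the number of moduli found in \cite{Dub22}, and the totals in the table also agree with that paper.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BD11} J. Blanc and A. Dubouloz, \emph{Automorphisms of $\A^1$-fibered affine surfaces}, Trans. Amer. Math. Soc. 363 (2011), 5887--5924.

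\bibitem{BvS19} J. Blanc and I. van Santen, \emph{Embeddings of affine spaces into quadrics}, Trans. Amer. Math. Soc. 371 (2019), 8429--8465.

\bibitem{DG75} V. I. Danilov and M. H. Gizatullin, \emph{Automorphisms of affine surfaces, I}, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975), 523--565.

\bibitem{DG77} V. I. Danilov and M. H. Gizatullin, \emph{Automorphisms of affine surfaces, II}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 54--103.

\bibitem{Dub04} A. Dubouloz, \emph{Completions of normal affine surfaces with a trivial Makar-Limanov invariant}, Michigan Math. J. 52 (2004), 289--308.

\bibitem{Dub15} A. Dubouloz, \emph{Complements of hyperplane sub-bundles in projective spaces bundles over $\PP^1$}, Math. Ann. 361 (2015), 259--273.

\bibitem{Dub22} A. Dubouloz, \emph{Fibrations by affine lines on rational affine surfaces with irreducible boundaries}, arXiv:2205.15098 (2022).

\bibitem{DF14} A. Dubouloz and D. R. Finston, \emph{On exotic affine 3-spheres}, J. Algebraic Geom. 23 (2014), 445--469.

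\bibitem{DL15} A. Dubouloz and S. Lamy, \emph{Automorphisms of open surfaces with irreducible boundary}, Osaka J. Math. 52 (2015), 747--791.

\bibitem{DP09} A. Dubouloz and P.-M. Poloni, \emph{On a class of Danielewski surfaces in affine 3-space}, J. Algebra 321 (2009), 1797--1812.

\bibitem{Fie94} K.-H. Fieseler, \emph{On complex affine surfaces with $\mathbb C_+$-action}, Comment. Math. Helv. 69 (1994), 5--27.

\bibitem{FKZ09} H. Flenner, S. Kaliman and M. Zaidenberg, \emph{On the Danilov-Gizatullin isomorphism theorem}, Enseign. Math. (2) 55 (2009), 275--283.

\bibitem{FKZ11} H. Flenner, S. Kaliman and M. Zaidenberg, \emph{Smooth affine surfaces with non-unique $\mathbb C^*$-actions}, J. Algebraic Geom. 20 (2011), 329--398.

\bibitem{Giz70} M. H. Gizatullin, \emph{On affine surfaces that can be completed by a nonsingular rational curve}, Math. USSR Izv. 4 (1970), 787--810.

\bibitem{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

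\bibitem{KPZ17} S. Kovalenko, A. Perepechko and M. Zaidenberg, \emph{On automorphism groups of affine surfaces}, Algebraic varieties and automorphism groups, Adv. Stud. Pure Math. 75, Math. Soc. Japan, 2017, 207--286.

\bibitem{Lam02} S. Lamy, \emph{Une preuve g\'eom\'etrique du th\'eor\`eme de Jung}, Enseign. Math. (2) 48 (2002), 291--315.

\end{thebibliography}

\end{document}
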